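\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\widehat{\mathbb{P}}}
\newcommand{\EQ}{\widehat{\mathbb{E}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\capac}{\mathrm{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pvis}{P_{\mathrm{vis}}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{\bf Sharp phase transitions for visibility and percolation among arbitrary Poisson obstacles in hyperbolic space}
\author{Claude}
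\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the vacant set of an arbitrary isometry-invariant Poisson process of closed sets in $\Hd$, $d\ge2$. The obstacles may be unbounded or disconnected, and no decay of correlations is assumed. We prove that the percolation transition of the vacant set is always sharp, and that there is no percolation at the critical intensity. Under a local regularity condition, which holds for all obstacles of positive thickness, we also determine the critical intensity for visibility to infinity and show that there is no visibility at that intensity. It is given by an explicit formula for Brownian interlacements in every dimension. The result on percolation comes from a theorem on general random sets: if an invariant, positively associated random open set has only components of finite volume, then two points at distance $r$ are connected with probability at most $e^{-(d-1)r}$.
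\end{abstract}

\section{Introduction}

This paper concerns two phase transitions in the vacant set of a Poisson process of obstacles in the hyperbolic space $\Hd$. One is for the existence of infinite geodesic rays (\emph{visibility to infinity}), and the other is for the existence of unbounded components (\emph{percolation}). We begin with an informal account of the model and the results.

Elias and Tykesson \cite{ET} proved that the centre of the unit disc sees the boundary through the Brownian excursion process with positive probability exactly when the intensity is below $\pi/4$. Their argument rests on Shepp's theorem on covering the circle \cite{Shepp}, and is planar. They pointed out that the excursion process is a hyperbolic version of Sznitman's Brownian interlacements \cite{Sz13}. They also found that, in Euclidean space, the long-range dependence of the interlacements has little effect on visibility. This raises the question of how much dependence these phase transitions can tolerate. We show that in hyperbolic space they tolerate any dependence that a Poisson process can produce.

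Let $\nu$ be any locally finite, isometry-invariant measure on closed subsets of $\Hd$, and let $\V_\alpha$ be the complement of the union of a Poisson process with intensity $\alpha\nu$. Examples are Boolean models with arbitrary grains, Poisson cylinders and hyperplanes, and Brownian interlacements. A segment of length $r$ is vacant with probability $e^{-\alpha\kappa r+o(r)}$, for a constant $\kappa$. Theorem~\ref{t.vis} says that there are vacant rays and lines whenever $\alpha\kappa<d-1$. It also says that, for regular obstacles, there are none when $\alpha\kappa\ge d-1$. The usual second moment argument is not available for the first statement, because the obstacles that meet two diverging rays may have infinite measure. We use instead the symmetry that reverses a segment. If all rays were blocked, one end of each vacant segment would have a better continuation than the other, and we show that this is incompatible with the amount of branching among long vacant segments.

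We then turn to percolation. Theorem~\ref{t.perc} says that, for every $\nu$, the component of the origin has finite mean volume and an exponentially decaying radius at all intensities above the critical one, and that all components are bounded at the critical intensity. This is deduced from Theorem~\ref{t.fkg}, a bound on the two-point function whose only assumptions are invariance and positive association.

We now discuss earlier work. Visibility to infinity among random balls in negative curvature was studied by Kahane \cite{Kahane} and Lyons \cite{Ly96}. Benjamini, Jonasson, Schramm and Tykesson \cite{BJST} found the threshold for a class of random sets in $\mathbb H^2$ with finite range of dependence, and Th\"ale \cite{Thale} computed the dimension of the visible directions for that class. Boolean models with convex grains and hyperplanes in $\Hd$ are treated in \cite{BHT,BGR}. In Euclidean space the bounds of \cite{ET} were sharpened by Mu and Sapozhnikov \cite{MS}.

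For Bernoulli percolation, the absence of critical percolation on non-amenable Cayley graphs is due to Benjamini, Lyons, Peres and Schramm \cite{BLPS}. Hutchcroft \cite{H16} derived a bound like that of Theorem~\ref{t.fkg} for Bernoulli percolation \emph{from} sharpness; here the implication goes the other way. For vacant sets, sharpness has been proved one model at a time, for instance for the Euclidean Boolean model \cite{DRT} and, with a long proof, for random interlacements on $\mathbb Z^d$ \cite{DGRST}. The percolation threshold of the excursion process is $\pi/3$, see \cite{DEPTV}. Our proof of Theorem~\ref{t.fkg} counts branch points in the spirit of Burton and Keane \cite{BK}. The geometric lemma behind it is a relative of the Benjamini--Schramm lemma \cite{BS}, which Hutchcroft \cite{H19} applied to Bernoulli percolation on hyperbolic graphs. Our methods depend on negative curvature, and say nothing about the Euclidean models.

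Section~\ref{s.prel} contains the definitions and the precise statements, and Section~\ref{s.lemmas} some preliminary results. Visibility is treated in Section~\ref{s.vis}, percolation in Section~\ref{s.perc}, and Brownian interlacements in Section~\ref{s.bi}.

We fix a point $o\in\Hd$ and write $\dist$ for the hyperbolic distance. The closed ball is $B(x,r)$, the closed $t$-neighbourhood of $A$ is $A^t$, and $[x,y]$ is a geodesic segment. We write $|A|$ for volume, or for length if $A$ is a segment. In the upper half-space model, points are written $(z,y)\in\R^{d-1}\times(0,\infty)$. The letters $c,C$ denote positive finite constants that may change from place to place. They may depend on $d$, $\nu$, the intensity and the parameters fixed in a proof, but never on the variables $r$, $n$ or on the points under consideration.

\section{Preliminaries}\label{s.prel}

\subsection{Poisson obstacles in hyperbolic space}

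Let $d\ge2$. Let $\nu$ be a measure on the non-empty closed subsets of $\Hd$, with the usual $\sigma$-algebra generated by hitting events. We assume throughout that $\nu$ is invariant under all isometries, and that
\[
\capac(K):=\nu(\{w: w\cap K\ne\emptyset\})<\infty\qquad\text{for every compact }K.
\]
The set function $\capac$ is monotone, subadditive, and continuous along decreasing sequences of compact sets.

Under $\Pm_\alpha$, let $\omega_\alpha$ be a Poisson process with intensity $\alpha\nu$. Its points are called \emph{obstacles}. Their union $\Oc_\alpha$ is closed, and the \emph{vacant set} $\V_\alpha=\Hd\setminus\Oc_\alpha$ is open. For compact $K$ we have $\Pm_\alpha(K\subset\V_\alpha)=e^{-\alpha\capac(K)}$. An event is \emph{decreasing} if it is preserved by removing obstacles. Decreasing events are positively correlated, by the Harris--FKG inequality \cite[Theorem~20.4]{LP}. Events that ask for a path of a given type in $\V_\alpha$ are measurable, since it suffices to test a countable dense family of such paths.

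Let $I_r$ be a segment of length $r$. By subadditivity we may define
\begin{equation}\label{e.kappa}
\kappa:=\lim_{r\to\infty}\frac{\capac(I_r)}{r}=\inf_{r>0}\frac{\capac(I_r)}{r},\qquad \alpha_v:=\frac{d-1}{\kappa}\in(0,\infty].
\end{equation}
Let $\pvis(r)$ be the probability that some segment of length $r$ starting at $o$ is vacant. Let $\mathcal E$ be the set of directions $\xi\in S^{d-1}$ such that the ray from $o$ in direction $\xi$ is vacant.

To exclude visibility we need a segment that is hit to remain hit, typically, after a small perturbation. Say that $w$ \emph{$\epsilon$-blocks} $[x,y]$ if $w$ meets $[x',y']$ for all $x'\in B(x,\epsilon)$ and $y'\in B(y,\epsilon)$. Put
\[
\osc(\epsilon):=\nu(\{w: w\text{ meets }I_1\text{ but does not $\epsilon$-block it}\}).
\]
We call $\nu$ \emph{regular} if $\int_0^1\osc(\epsilon)\,d\epsilon/\epsilon<\infty$. This is a purely local condition. By Lemma~\ref{l.reg}, it holds automatically if the obstacles are the $\rho$-neighbourhoods, $\rho>0$, of the obstacles of any other model.

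For a random open set $\V$, let $\Cl_x$ be the component of $x$, which is empty if $x\notin\V$. Write $x\leftrightarrow A$ if $\Cl_x$ meets $A$. If the law of $\V$ is invariant, then $\tau(r):=\Pm(x\leftrightarrow y)$ depends only on $r=\dist(x,y)$. For $\V_\alpha$ we write $\tau_\alpha$, and set
\[
\alpha_c:=\inf\{\alpha>0:\text{ a.s.\ all components of }\V_\alpha\text{ are bounded}\}.
\]

\subsection{Results for Poisson obstacles}

Our first theorem locates the phase transition for visibility.

\begin{thm}\label{t.vis}
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_v$, then with positive probability $\V_\alpha$ contains a ray from $o$, and with positive probability it contains a bi-infinite geodesic.
\item[(ii)] If $\nu$ is regular and $\alpha_v\le\alpha<\infty$, then a.s.\ $\V_\alpha$ contains no ray at all. For $r\ge2$,
\[
\pvis(r)\le Ce^{-(\alpha\kappa-d+1)r}\quad\text{if }\alpha>\alpha_v,\qquad
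\pvis(r)\le \frac{C\log r}{r}\quad\text{if }\alpha=\alpha_v.
\]
\item[(iii)] If $\nu$ is regular and $\alpha<\alpha_v$, then the Hausdorff dimension of $\mathcal E$ is a.s.\ at most $d-1-\alpha\kappa$. For each $t<d-1-\alpha\kappa$, it is at least $t$ with positive probability.
\end{enumerate}
\end{thm}

In particular $\alpha_c\ge\alpha_v>0$. The next theorem needs no regularity. Its hypothesis only says that there is a phase transition.

\begin{thm}\label{t.perc}
Suppose that $\alpha_c<\infty$. For all $\alpha\ge\alpha_c$ and $r>0$,
\begin{equation}\label{e.tau}
\tau_\alpha(r)\le e^{-(d-1)r\alpha/\alpha_c}.
\end{equation}
For $\alpha>\alpha_c$ and $r\ge2$ we have, with $C_d$ depending only on $d$,
\[
\E_\alpha|\Cl_o|\le\frac{C_d\,\alpha_c}{\alpha-\alpha_c},\qquad
\Pm_\alpha(o\leftrightarrow\partial B(o,r))\le Ce^{-(d-1)(\alpha/\alpha_c-1)r}.
\]
At $\alpha=\alpha_c$ all components of the vacant set are a.s.\ bounded, and
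\[
\Pm_{\alpha_c}(o\leftrightarrow\partial B(o,r))\le C\log r/r\qquad(r\ge2).
\]
\end{thm}

A random open set is \emph{positively associated} if any two events that are increasing in the set are non-negatively correlated.

\begin{thm}\label{t.fkg}
Let $\V$ be a positively associated random open subset of $\Hd$ with isometry-invariant law. If a.s.\ every component of $\V$ has finite volume, then
\[
\tau(r)\le e^{-(d-1)r}\qquad\text{for all }r>0.
\]
\end{thm}

\remark Theorem~\ref{t.fkg} assumes no mixing, no finite energy and no Poisson structure. The bound is attained. Indeed, let the obstacles be hyperplanes. Then $\capac(I_r)=\kappa r$ and the components are convex, so $\tau_\alpha(r)=e^{-\alpha\kappa r}$. A hyperplane that meets a segment without $\epsilon$-blocking it passes within $\epsilon$ of an endpoint, so $\nu$ is regular. By Theorem~\ref{t.vis}, all components are bounded at $\alpha=\alpha_v$, as was shown in \cite{BGR}, and there $\tau_\alpha(r)=e^{-(d-1)r}$.

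\subsection{Brownian interlacements and Brownian excursions}

For compact $K\subset\Hd$ let
\[
\capac_0(K)=\inf\Big\{\int_{\Hd}|\nabla\phi|^2:\ \phi\text{ Lipschitz with compact support, }\phi\ge1\text{ on }K\Big\}.
\]
By Choquet's theorem \cite{Mol}, there is a unique measure $\nu_0$ on non-empty closed sets whose hitting functional is $\capac_0$. It is invariant, and it describes the traces of the doubly infinite paths in the construction of \cite{Sz13}, carried out with hyperbolic Brownian motion. The \emph{Brownian interlacements of radius $\rho\ge0$} are the model whose obstacles are the $\rho$-neighbourhoods of these traces. For this model $\capac(K)=\capac_0(K^\rho)$.

For $d=2$, the excursion measure of the disc is $\mu=\lim_{\epsilon\to0}(2\pi/\epsilon)P_{\sigma_{1-\epsilon}}$. Here $P_{\sigma_{1-\epsilon}}$ is the law of Brownian motion started uniformly on the circle of radius $1-\epsilon$ and stopped on the unit circle. The $\mu$-measure of the paths that hit $K$ is the flux of the equilibrium potential of $K$ through the unit circle, which equals $\capac_0(K)$. So $d=2$, $\rho=0$ is the Brownian excursion process, with the normalization of \cite{ET}.

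\subsection{Results for Brownian interlacements}

\begin{thm}\label{t.bi}
Let $d\ge2$ and $\rho>0$, or $d=2$ and $\rho=0$. The Brownian interlacements of radius $\rho$ are regular, they satisfy $\alpha_c<\infty$, and
\[
\alpha_v=\frac{d-1}{|S^{d-2}|}\int_\rho^\infty\frac{dt}{\cosh t\,\sinh^{d-2}t},
\]
where $|S^{d-2}|$ is the area of the unit sphere in $\R^{d-1}$ and $|S^0|=2$. Hence all conclusions of Theorems~\ref{t.vis} and~\ref{t.perc} hold.
\end{thm}

\remark The formula gives $\alpha_v=\arctan(e^{-\rho})$ for $d=2$ and $\alpha_v=\pi^{-1}\log\coth\rho$ for $d=3$. For the excursion process we recover the value $\pi/4$. We also find that vacant bi-infinite geodesics have the same threshold, and that the essential supremum of the dimension of $\mathcal E$ is $1-4\alpha/\pi$. This dimension was asked for in \cite{ET}; we do not prove here that it is attained a.s.\ on $\{\mathcal E\neq\emptyset\}$.

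\section{Preliminary results}\label{s.lemmas}

The first lemma is the Poisson form of a classical inequality for increasing events in Bernoulli percolation.

\begin{lem}\label{l.power}
If $A$ is decreasing and $\beta\ge\alpha$, then $\Pm_\beta(A)\le\Pm_\alpha(A)^{\beta/\alpha}$.
\end{lem}

\begin{proof}
By monotonicity in $\beta$ we may assume that $\beta/\alpha=m/k$ is rational. Write $\omega_\beta$ as a sum of $m$ i.i.d.\ Poisson processes, indexed by $\mathbb Z/m\mathbb Z$. Let $A_j$ be the event that the sum of those with indices $j+1,\dots,j+k$ belongs to $A$. Then $\{\omega_\beta\in A\}\subset\bigcap_jA_j$, and each of the $m$ processes enters $k$ of the events. In this situation Finner's inequality \cite{Finner} states that $\Pm(\bigcap_jA_j)\le\prod_j\Pm(A_j)^{1/k}$. The right-hand side is $\Pm_\alpha(A)^{m/k}$.
\end{proof}

The next lemma will serve for both phase transitions. Let $\Gamma$ be either the class of all continuous paths starting in $B(o,1)$, or the class of all segments starting in $B(o,1)$. Let $\Rc$ be the union of the vacant paths in $\Gamma$, and let $A_r$ be the event that $\Rc$ meets $\partial B(o,r)$. The critical bound uses the relative entropy method of Dewan and Muirhead \cite{DM}.

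\begin{lem}\label{l.crit}
Let $0<\alpha_0<\infty$, and suppose that
\begin{equation}\label{e.hyp}
\Pm_{\alpha_0}(\Rc\cap B(y,1)\ne\emptyset)\le Ce^{-(d-1)\dist(o,y)}\qquad\text{for all }y.
\end{equation}
Then for $r\ge2$ and $\alpha\ge\alpha_0$,
\[
\Pm_\alpha(A_r)\le C^{\alpha/\alpha_0}e^{-(d-1)(\alpha/\alpha_0-1)r},\qquad \Pm_{\alpha_0}(A_r)\le\frac{C\log r}{r},
\]
with $C$ independent of $\alpha$.
\end{lem}

\begin{proof}
The sphere $\partial B(o,r)$ is covered by at most $Ce^{(d-1)r}$ unit balls centred on it. The first bound therefore follows from \eqref{e.hyp} and Lemma~\ref{l.power}.

For the second, take the open unit balls centred at the points of a maximal $\frac12$-separated set, and keep those that meet $B(o,r)$. We \emph{examine} these balls one at a time, by revealing all obstacles that meet them. At each step we examine the first unexamined ball that meets either $B(o,1)$ or a vacant path of $\Gamma$ contained in the union of the examined balls. We stop when there is no such ball.

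At the end, every vacant path of $\Gamma$ inside $B(o,r)$ lies in the union of the examined balls. Otherwise, a ball containing its first point outside this union would still be eligible. So the exploration determines $A_r$. Every examined ball meets $B(o,1)\cup\Rc$. Hence by \eqref{e.hyp} the expected number of examined balls under $\Pm_{\alpha_0}$ is at most $Cr$.

Each step reveals the process on a new set of obstacles, which is determined by the earlier steps and has $\nu$-measure at most $\capac(B(o,1))$. For $\beta>\alpha_0$, on a set of measure $m$, the relative entropy of $\Pm_{\alpha_0}$ with respect to $\Pm_\beta$ is
\[
m\big(\beta-\alpha_0-\alpha_0\log(\beta/\alpha_0)\big)\le m(\beta-\alpha_0)^2/(2\alpha_0).
\]
By the chain rule, the relative entropy of the whole exploration is at most $Cr(\beta-\alpha_0)^2$. Put $p=\Pm_{\alpha_0}(A_r)$ and $q=\Pm_\beta(A_r)$. Since $A_r$ is a function of the exploration,
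\[
p\log\frac pq-p\le p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\le Cr(\beta-\alpha_0)^2 .
\]
Choose $\beta/\alpha_0=1+3\log r/((d-1)r)$. The first bound gives $q\le Cr^{-3}$. If $p\ge1/r$ and $r$ is large, then $p\log r\le C(\log r)^2/r$, as required.
\end{proof}

An \emph{$\epsilon$-curve} is a unit-speed curve that is $C^1$ and piecewise $C^2$, with geodesic curvature at most $\epsilon$. Part (a) below is standard.

\begin{lem}\label{l.curve}
Let $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] The endpoints of an $\epsilon$-curve $\gamma$ of length $t$ are at a distance that tends to infinity with $t$, uniformly in $\gamma$. The segment between them lies within distance $\operatorname{artanh}\epsilon$ of $\gamma$.
\item[(b)] In the upper half-space, let $z,z'\in\R^{d-1}$ with $|z-z'|=1$. For every sufficiently small $y_0>0$ there is an $\epsilon$-curve that starts at $(z,y_0)$ pointing vertically up and ends at $(z',y_0)$ pointing vertically down.
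\end{enumerate}
\end{lem}

\begin{proof}
(a) In the hyperboloid model, $\gamma''=\gamma+k$, where $k$ is tangent to the hyperboloid and has norm at most $\epsilon$. The function $\psi=-\langle\gamma,\gamma(0)\rangle=\cosh\dist(\gamma,\gamma(0))$ therefore satisfies $\psi''\ge(1-\epsilon)\psi$ and $\psi'(0)=0$. This proves the first claim.

Let $\Lambda$ be the geodesic through the endpoints, and let $q$ be a unit normal of a hyperplane containing $\Lambda$. Then $\phi=\langle\gamma,q\rangle$ is the hyperbolic sine of the signed distance to this hyperplane. It vanishes at both ends and satisfies $\phi''\ge\phi-\epsilon\sqrt{1+\phi^2}$. So $\phi\le\sinh(\operatorname{artanh}\epsilon)$. Since this holds for every such $q$, the curve stays within $\operatorname{artanh}\epsilon$ of $\Lambda$. Its projection to $\Lambda$ is connected, and so covers the segment.

(b) Near $z$, the geodesic semicircle from $z$ to $z'$ has horizontal displacement $g(y)=y^2+O(y^4)$ at height $y$. Replace $g(y)$ by $\chi(y/y_0)g(y)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Do the same near $z'$. After dilation by $1/y_0$, which is an isometry, the modified arc converges in $C^2$ to a vertical segment as $y_0\to0$. So its curvature tends to zero.
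\end{proof}

\begin{lem}\label{l.reg}
Let $\rho>0$, and let $\nu$ be the image under $w\mapsto w^\rho$ of an invariant, locally finite measure $\nu'$. Then $\osc(\epsilon)\le C\epsilon^c$.
\end{lem}

\begin{proof}
If $\dist(w,I_1)\le\rho-\epsilon$, then $w^\rho$ $\epsilon$-blocks $I_1$, by convexity of the distance. Hence
\[
\osc(\epsilon)\le\eta(\epsilon):=\nu'(\rho-\epsilon<\dist(w,I_1)\le\rho).
\]
By compactness there are Killing fields $X_1,\dots,X_m$ with the following property: for each $p\in I_1$ and each unit vector $e$ at $p$, some $i$ satisfies $\langle X_i(p),e\rangle\ge2$. The isometries $g_i=\exp(\epsilon X_i)$ move the points of $I_1$ by at most $a\epsilon$, for a constant $a$.

Let $\epsilon$ be small, and suppose that $\rho-\epsilon<\dist(w,I_1)\le\rho$. Take a closest pair $p\in I_1$, $q\in w$, and let $e$ point from $p$ to $q$. For the corresponding $i$ we have $\dist(g_ip,q)\le\dist(p,q)-2\epsilon+C\epsilon^2$. Thus
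\[
\rho-(a+1)\epsilon<\dist(w,g_iI_1)\le\rho-\epsilon .
\]
By invariance, $\eta(\epsilon)\le m\,[\eta((a+1)\epsilon)-\eta(\epsilon)]$. That is, $\eta(\epsilon)\le\frac m{m+1}\eta((a+1)\epsilon)$, and the claim follows by iteration.
\end{proof}

\section{Proof of Theorem~\ref{t.vis}}\label{s.vis}

Rays are constructed in Proposition~\ref{p.lower} and ruled out by means of Proposition~\ref{p.upper}.

\subsection{The lower bound}

\begin{prop}\label{p.lower}
If $\alpha\kappa<d-1$, there is $\delta>0$ such that, with positive probability, some ray from $o$ stays at distance at least $\delta/2$ from $\Oc_\alpha$.
\end{prop}

\begin{proof}
We work in the upper half-space. The proof has six steps.

\medskip\noindent\emph{Step 1: parameters.}
Choose $\beta>\alpha$, $\kappa'>\kappa$ and an integer $b\ge2$. Put
\[
T=\log(2b),\qquad h=\frac{(d-1)\log b}{T},\qquad a_+=\beta\kappa',\qquad a_-=\beta(2\kappa-\kappa').
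\]
Taking $\beta$ close to $\alpha$, $\kappa'$ close to $\kappa$ and $b$ large, we can arrange that
\[
s:=h-4a_++3a_->0 .
\]
Then also $h>a_-$. Pick $r$ with $\capac(I_r)<\kappa'r$, and then $\delta>0$ with $\capac(I_r^\delta)\le\kappa'r$. By subadditivity and \eqref{e.kappa}, every segment $I$ satisfies
\begin{equation}\label{e.capI}
\kappa|I|\le\capac(I),\qquad\capac(I^\delta)\le\kappa'|I|+C .
\end{equation}
We obtain $\omega_\alpha$ from $\omega_\beta$ by keeping each obstacle independently with probability $\alpha/\beta$.

Let $\epsilon=\tanh(\delta/2)$. Call an $\epsilon$-curve \emph{admissible} if its distance from $\Oc_\alpha$ exceeds $\delta$. For a unit tangent vector $v$, let $\ell(v)$ be the supremum of the lengths of admissible curves with initial velocity $v$, with $\ell(v)=0$ if there are none. If $\ell(v)=\infty$, then by Lemma~\ref{l.curve}(a) and compactness some ray from the base point of $v$ stays at distance at least $\delta/2$ from $\Oc_\alpha$. By invariance, it is therefore enough to derive a contradiction from the assumption that
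\begin{equation}\label{e.finite}
\ell(v)<\infty\quad\text{a.s., for each fixed }v.
\end{equation}

\medskip\noindent\emph{Step 2: a tree of segments.}
Let $n$ be large and $L=2nT$. Let $\mathcal A=\{0,2,\dots,2b-2\}^{d-1}$, so that $\#\mathcal A=e^{hT}$. We identify a word $(z_1,\dots,z_{2n})\in\mathcal A^{2n}$ with the point $z=\sum_iz_ie^{-iT}\in\R^{d-1}$. If the longest common prefix of $z\ne z'$ has length $k$, then
\begin{equation}\label{e.sep}
e^{-(k+1)T}\le|z-z'|\le\sqrt d\,e^{-kT}.
\end{equation}
Let $S_z=\{z\}\times[e^{-L},1]$, a segment of length $L$. Let $v_z$ be the unit vector pointing vertically down at its midpoint $(z,e^{-nT})$.

Rescale the curve of Lemma~\ref{l.curve}(b), for a fixed $y_0\le1/\sqrt d$, by the factor $|z-z'|$, and extend it vertically downwards at both ends. By \eqref{e.sep} there are constants $K$ and $D$, independent of $n$, with the following property.
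\begin{quote}
$(*)$ If the longest common prefix of $z$ and $z'$ has length $k\le n-D$, then some $\epsilon$-curve with initial velocity $-v_z$ and final velocity $v_{z'}$ is contained in $S_z\cup S_{z'}\cup B\big((z,e^{-kT}),K-\delta\big)$.
\end{quote}
Put $Q_k(z)=B((z,e^{-kT}),K)$ for $0\le k\le2n$. Choose $M$ so that $\beta\,\capac(B(o,K))/M\le sT/16$.

Call $z$ \emph{good} if no obstacle of $\omega_\beta$ meets $S_z^\delta$, and no obstacle of $\omega_\beta$ meets more than $M$ of the balls $Q_k(z)$. The obstacles excluded by the second condition have $\nu$-measure at most $(2n+1)\capac(B(o,K))/M$. So the probability $p$ that $z$ is good, which does not depend on $z$, satisfies
\begin{equation}\label{e.first}
p\ge c\,e^{-2a_+nT-snT/8}.
\end{equation}

\medskip\noindent\emph{Step 3: pairs of words.}
We claim that if the longest common prefix of $z$ and $z'$ has length $k$, then
\begin{equation}\label{e.second}
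\Pm(z\text{ and }z'\text{ are good})\le Ce^{-a_-(2L-kT)}.
\end{equation}
For $z=z'$ this follows from \eqref{e.capI}. Otherwise let $J_1$ and $J_2$ be the parts of $S_z$ above and below height $e^{-kT}$, and let $J_3$ be the part of $S_{z'}$ below that height. Their total length is $2L-kT$. Checking each obstacle separately shows that
\begin{equation}\label{e.three}
\capac(J_1^\delta\cup J_2^\delta\cup J_3^\delta)\ge\sum_{i<j}\capac(J_i^\delta\cup J_j^\delta)-\sum_i\capac(J_i^\delta).
\end{equation}
Each union $J_i^\delta\cup J_j^\delta$ contains a segment of length at least $|J_i|+|J_j|-C$, apart from a subsegment of length at most $C$. For $J_1,J_2$ take $S_z$. For $J_1,J_3$ take $S_{z'}$; at height $y$ it is within distance $|z-z'|/y$ of $S_z$. For $J_2,J_3$ take the part above height $e^{-L}$ of the semicircle from $z$ to $z'$; at height $y$ it is within distance $Cy/|z-z'|$ of one of the two vertical lines.

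By \eqref{e.capI}, the right-hand side of \eqref{e.three} is thus at least $(2\kappa-\kappa')(2L-kT)-C$. This proves \eqref{e.second}.

\medskip\noindent\emph{Step 4: a typical good word branches often.}
Choose $z$ uniformly from $\mathcal A^{2n}$, independently of $(\omega_\alpha,\omega_\beta)$, and let $\Q$ be the joint law conditioned on $z$ being good. This is the size-biasing familiar from branching processes \cite{LPP}. Under $\Q$, given the obstacles, $z$ is uniform among the good words. Given $z$, the process $\omega_\beta$ is a Poisson process with intensity at most $\beta\nu$. Given $z$ and $\omega_\beta$, the process $\omega_\alpha$ is still an independent thinning.

Let $N_k$ be the number of good words that have the same first $k$ letters as $z$. For $\eta>0$, size-biasing and \eqref{e.second} give
\[
\Q\big(N_0\le\eta\,e^{2hnT}p\big)\le\eta,\qquad
\EQ N_n\le\frac Cp\sum_{k=n}^{2n}e^{h(2n-k)T}e^{-a_-(4n-k)T}\le\frac Cp\,e^{(h-3a_-)nT}.
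\]
By \eqref{e.first} we have $p^2e^{(h+3a_-)nT}\ge ce^{3snT/4}$. Hence, with $X_k=N_k/N_{k+1}\ge1$,
\begin{equation}\label{e.branch}
\Q\Big(\sum_{k<n}\log X_k\ge snT/2\Big)\to1\qquad\text{as }n\to\infty.
\end{equation}
Let $\mathcal G_k$ be generated by $(\omega_\alpha,\omega_\beta)$ and the first $k$ letters of $z$. Then $\EQ[X_k\mid\mathcal G_k]$ is the number of letters that can follow this prefix in a good word, which is at most $\#\mathcal A$. Since $(\log x)^2\le x$ for $x\ge1$, with probability at least $0.99$ we have $\sum_{k<n}(\log X_k)^2\le100\,\#\mathcal A\,n$.

Call $k<n$ \emph{branching} if $\log X_k\ge sT/4$. On the event in \eqref{e.branch}, the branching indices contribute at least $snT/4$ to the sum. By the Cauchy--Schwarz inequality there is $c_1>0$ such that, for large $n$, with probability at least $0.98$ there are at least $c_1n$ branching indices.

\medskip\noindent\emph{Step 5: many branchings take place in vacant balls.}
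Call $k$ \emph{clear} if $Q_k(z)\subset\V_\alpha$. Let $Z_k$ be the number of obstacles of $\omega_\beta$ that meet $Q_k(z)$. Then $\EQ Z_k\le C$. So for a large constant $m$, with probability at least $0.99$, at most $c_1n/2$ indices $k<n$ have $Z_k>m$.

Since $z$ is good, an index with $Z_k\le m$ shares an obstacle with at most $mM$ other indices. With probability at least $0.97$ we can therefore select $c_1n/(2mM+2)$ or more branching indices that have $Z_k\le m$ and share no obstacles. The selection depends only on $z$ and $\omega_\beta$. Given these, the selected indices are clear independently, each with probability at least $(1-\alpha/\beta)^m$. Hence there is $c_2>0$ such that, for large $n$,
\begin{equation}\label{e.clear}
\Q(\text{at least }c_2n\text{ indices are both branching and clear})\ge0.9 .
\end{equation}

\medskip\noindent\emph{Step 6: reversal.}
Call a word $z$ \emph{forward} if $\ell(v_z)\ge\ell(-v_z)$. The inversion in the Euclidean sphere with centre $(z,0)$ and radius $e^{-nT}$ is an isometry. It preserves $S_z$, permutes the balls $Q_k(z)$, and sends $v_z$ to $-v_z$. Therefore
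\[
\Q(z\text{ is forward})\ge1/2 .
\]
Let $U_k$ be the number of good forward words that have the same first $k$ letters as $z$. We claim that a.s.
\begin{equation}\label{e.nosplit}
\text{if $z$ is forward and $k\le n-D$ is clear, then }U_{k+1}=U_k .
\end{equation}
Otherwise there is a good forward word $z'$ whose longest common prefix with $z$ has length $k$. The curve in $(*)$ is then admissible, and so is its reversal. Each of them can be continued by any admissible curve that starts with its final velocity. By \eqref{e.finite}, this gives $\ell(-v_z)>\ell(v_{z'})$ and $\ell(-v_{z'})>\ell(v_z)$. So
\[
\ell(v_z)\ge\ell(-v_z)>\ell(v_{z'})\ge\ell(-v_{z'})>\ell(v_z),
\]
which is absurd. This proves \eqref{e.nosplit}.

Now $Y_k=U_k/N_k=\Q(z\text{ is forward}\mid\mathcal G_k)$ is a martingale with values in $[0,1]$. Hence
\begin{equation}\label{e.qv}
\EQ\sum_{k<n}(Y_{k+1}-Y_k)^2\le1 .
\end{equation}
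By optional stopping, $\Q(z\text{ is forward and }\min_kY_k<0.1)\le0.1$. Together with \eqref{e.clear}, this shows that with probability at least $0.3$ the word $z$ is forward, $\min_kY_k\ge0.1$, and at least $c_2n-D$ indices $k\le n-D$ are branching and clear. For each of these indices, \eqref{e.nosplit} gives
\[
Y_{k+1}-Y_k=Y_k(X_k-1)\ge sT/40 .
\]
This contradicts \eqref{e.qv} for large $n$.
\end{proof}

\subsection{The upper bound}

In this subsection $\Gamma$ is the class of segments starting in $B(o,1)$.

\begin{prop}\label{p.upper}
If $\nu$ is regular, then $\Pm_\alpha(\Rc\cap B(y,1)\ne\emptyset)\le Ce^{-\alpha\kappa\,\dist(o,y)}$ for all $y$.
\end{prop}

\begin{proof}
Let $r=\dist(o,y)$. For $1\le k\le\lfloor r\rfloor$, let $J_k$ be the $k$-th unit subsegment of $[o,y]$. Suppose that $[x',y']$ is vacant, where $x'\in B(o,1)$ and $y'\in B(y,1)$. By the exponential convergence of geodesics, both endpoints of $J_k$ lie within
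\[
\epsilon_k=C(e^{-k}+e^{k-r})
\]
of $[x',y']$. So no obstacle $\epsilon_k$-blocks $J_k$, for any $k$. The obstacles excluded in this way have $\nu$-measure at least
\[
\capac(I_{\lfloor r\rfloor})-\sum_k\osc(\epsilon_k)\ge\kappa r-C .
\]
Here we used \eqref{e.kappa}, regularity, and the fact that $\osc$ is bounded and non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.vis}]
(i) Rays are given by Proposition~\ref{p.lower}. By rotation invariance, each open spherical cap contains, with positive probability, the direction of a ray from $o$ at distance at least $\delta/2$ from $\Oc_\alpha$. These events are decreasing, so with positive probability this happens for two given antipodal caps. If the caps are small enough, the geodesic joining the ideal endpoints of the two rays lies within $\delta/4$ of their union. It is therefore vacant.

(ii) At $\alpha_0=\alpha_v$, Proposition~\ref{p.upper} is the hypothesis \eqref{e.hyp}. Lemma~\ref{l.crit} gives the bounds on $\pvis$. It also shows that a.s.\ no vacant ray starts in $B(o,1)$, and countably many unit balls cover $\Hd$.

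(iii) Let $F\subset S^{d-1}$ have angular diameter at most $e^{-n}$. All rays from $o$ with direction in $F$ meet a common unit ball centred at distance $n$ from $o$. Hence Proposition~\ref{p.upper} gives
\begin{equation}\label{e.hit}
\Pm_\alpha(\mathcal E\cap F\ne\emptyset)\le C(\operatorname{diam}F)^{\alpha\kappa}
\end{equation}
for every cap $F$. The upper bound on the dimension follows by covering the sphere with $Ce^{(d-1)n}$ caps of diameter $e^{-n}$.

For the lower bound we use the intersection argument of Hawkes and Lyons, see \cite{Ly90}. Let $0<t<d-1-\alpha\kappa$. Add an independent Poisson process of unit balls, with intensity chosen so that its value of $\alpha\kappa$ equals $t$, and let $\mathcal E'$ be its set of vacant directions. This process is regular by Lemma~\ref{l.reg}, so $\mathcal E'$ satisfies \eqref{e.hit} with exponent $t$. Hence $\mathcal E'$ a.s.\ misses any given compact set of dimension less than $t$.

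The superposition of the two processes has exponent $\alpha\kappa+t<d-1$. By Proposition~\ref{p.lower}, with positive probability $\mathcal E'$ meets the compact set of directions whose rays stay at distance at least $\delta/2$ from $\Oc_\alpha$. By independence, this subset of $\mathcal E$ has dimension at least $t$ with positive probability.
\end{proof}

\section{Percolation in the vacant set}\label{s.perc}

We first show that a set of finite volume cannot branch into three large pieces at many places. Fix closed half-spaces $H_1,\dots,H_m$ whose closures in $\Hd\cup\partial\Hd$ are pairwise disjoint. Let $A\subset\Hd$ be measurable with finite volume, and let $n>0$. Call $x$ an \emph{$n$-branch point} of $A$ if there is an isometry $g$ with $g(o)=x$ such that $|A\cap gH_i|\ge n$ for at least three indices $i$.

\begin{lem}\label{l.branch}
There is $K<\infty$, depending only on $H_1,\dots,H_m$, such that the set of $n$-branch points of $A$ has volume at most $K|A|/n$.
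\end{lem}

\begin{proof}
Use the upper half-space, where the volume is $y^{-d}\,dz\,dy$. Let $\sigma$ be the image of the volume on $A$ under the projection $(z,y)\mapsto z$. It has total mass $|A|$.

Suppose first that $(0,1)$ is an $n$-branch point, with isometry $g$. Seen from $(0,1)$, the ideal boundaries of the half-spaces $gH_i$ are at mutual angular distance at least some $\vartheta>0$, which does not depend on $g$. So at most one of them comes closer than $\vartheta/2$ to the ideal point $\infty$. The other half-spaces are Euclidean half-balls, and the projection of a half-ball lies in its ideal boundary. Two of them contain volume at least $n$ of $A$.

We transfer this to a general point by a similarity. There is thus $\lambda<\infty$ such that, for every $n$-branch point $(z,y)$, the cube
\[
Q(z,y)=z+[-\lambda y,\lambda y)^{d-1}
\]
contains two sets of $\sigma$-measure at least $n$ at Euclidean distance at least $y/\lambda$ from each other.

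Choose an integer $M$ so large that the $M^{d-1}$ congruent subcubes of $Q(z,y)$ have diameter less than $y/\lambda$, and put $n'=n/M^{d-1}$. At a branch point, two different subcubes have $\sigma$-measure at least $n'$. Hence the quantity
\[
\Delta(z,y)=\sum_{\text{subcubes }Q'}\min(\sigma(Q'),n')-\min(\sigma(Q(z,y)),n'),
\]
which is always non-negative, is at least $n'$ at every branch point. Define
\[
\Phi(y)=y^{-(d-1)}\int_{\R^{d-1}}\min(\sigma(Q(z,y)),n')\,dz,\qquad\text{so that}\quad 0\le\Phi(y)\le(2\lambda)^{d-1}|A| .
\]
Each subcube is a translate of $Q(z,y/M)$, so $y^{-(d-1)}\int\Delta(z,y)\,dz=\Phi(y/M)-\Phi(y)$. For $0<y_1<y_2$ the integral of this against $dy/y$ telescopes:
\[
\int_{y_1}^{y_2}\int_{\R^{d-1}}\Delta(z,y)\,\frac{dz\,dy}{y^d}\le\int_{y_1/M}^{y_1}\Phi(y)\frac{dy}y\le(2\lambda)^{d-1}|A|\log M .
\]
Let $y_1\to0$ and $y_2\to\infty$, and divide by $n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fkg}]
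Suppose that $\tau(r_0)>e^{-(d-1)r_0}$ for some $r_0>0$. For $k\ge2$, two points at distance at most $kr_0$ are joined by a chain of $k$ steps of length exactly $r_0$. By positive association, $\tau(r)\ge\tau(r_0)^{r/r_0+2}$ for all $r$. Hence
\begin{equation}\label{e.diverge}
e^{(d-1)r}\tau(r)\to\infty\qquad\text{as }r\to\infty .
\end{equation}
In particular $\E|\Cl_o|=\infty$. With $\pi(n)=\Pm(|\Cl_o|\ge n)$, this means that $\sum_j2^j\pi(2^j)=\infty$. So there are arbitrarily large $n$ with
\begin{equation}\label{e.regular}
\pi(2n)\ge\pi(n)/4>0 .
\end{equation}

Fix a large $r$. For $y\in\partial B(o,r)$, consider the hyperplane through $y$ orthogonal to $[o,y]$. Let $H_y$ be the closed half-space that it bounds and that does not contain $o$. Seen from $o$, this half-space lies in a cone of half-angle $\vartheta_r$, where $\sin\vartheta_r=1/\cosh r$. We can therefore choose $y_1,\dots,y_m\in\partial B(o,r)$, with
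\[
m\ge c\,e^{(d-1)r},
\]
such that the half-spaces $H_i=H_{y_i}$ have pairwise disjoint closures in $\Hd\cup\partial\Hd$. Let $X$ be the number of indices $i$ with $|\Cl_o\cap H_i|\ge n$.

By reflection symmetry, $\Pm(|\Cl_{y_i}\cap H_i|\ge n)\ge\pi(2n)/2$. This event is increasing, and so is $\{o\leftrightarrow y_i\}$. On their intersection, $i$ is counted in $X$. Therefore
\begin{equation}\label{e.low}
\E X\ge m\,\tau(r)\,\pi(2n)/2 .
\end{equation}
On the other hand, $X\ge1$ implies $|\Cl_o|\ge n$, and $X\ge3$ implies that $o$ is an $n$-branch point of $\Cl_o$. We bound the probability of the latter event by mass transport. Let
\[
F(x,y)=\E\Big[\frac{1\{y\in\Cl_x,\ x\text{ is an $n$-branch point of }\Cl_x\}}{|\Cl_x|}\Big].
\]
This function is invariant under isometries. It is therefore symmetric, since some isometry exchanges $x$ and $y$. The components have finite volume, so Lemma~\ref{l.branch} applies and gives
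\[
\Pm(X\ge3)\le\int F(o,y)\,dy=\int F(x,o)\,dx\le\frac Kn\,\pi(n).
\]
Here we used that a set with an $n$-branch point has volume at least $n$. The constant $K$ depends on $r$ but not on $n$. Hence
\begin{equation}\label{e.up}
\E X\le2\pi(n)+mK\pi(n)/n .
\end{equation}
Combine \eqref{e.low} and \eqref{e.up}, and let $n\to\infty$ along values that satisfy \eqref{e.regular}. We get $m\,\tau(r)\le16$. For large $r$ this contradicts \eqref{e.diverge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.perc}]
The set $\V_\alpha$ is invariant and positively associated. By Theorem~\ref{t.fkg}, $\tau_\alpha(r)\le e^{-(d-1)r}$ for all $\alpha>\alpha_c$.

The event $\{o\leftrightarrow y\}$ is the increasing union, over $k$, of the events that a vacant path joins $o$ to $y$ inside $B(o,k)$. Each of these depends on a set of obstacles of finite measure, so its probability is continuous in $\alpha$. Recall that $\alpha_c>0$. As in \cite{H16}, it follows that the bound also holds at $\alpha_c$. Lemma~\ref{l.power} now gives \eqref{e.tau}. The bound on $\E_\alpha|\Cl_o|$ follows by integrating \eqref{e.tau} in polar coordinates.

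Let $\Gamma$ be the class of all continuous paths starting in $B(o,1)$. If $\Rc$ meets $B(y,1)$, and both $B(o,1)$ and $B(y,1)$ are vacant, then $o\leftrightarrow y$. By the Harris--FKG inequality,
\[
\Pm_{\alpha_c}(\Rc\cap B(y,1)\ne\emptyset)\le e^{2\alpha_c\capac(B(o,1))}\,\tau_{\alpha_c}(\dist(o,y)).
\]
So \eqref{e.hyp} holds with $\alpha_0=\alpha_c$, and Lemma~\ref{l.crit} gives both one-arm bounds. It also shows that at $\alpha_c$ a.s.\ no unbounded component meets $B(o,1)$. By invariance, there is a.s.\ no unbounded component at all.
\end{proof}

\section{Visibility and percolation for Brownian interlacements}\label{s.bi}

\begin{proof}[Proof of Theorem~\ref{t.bi}]
\emph{The value of $\kappa$.} Use Fermi coordinates around a geodesic: $u\in\R$ is the position along it, $t\ge0$ is the distance to it, and $\theta\in S^{d-2}$ is the normal direction. The volume is $a(t)\,du\,dt\,d\theta$, where $a(t)=\cosh t\,\sinh^{d-2}t$. Put
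\[
\lambda=\Big(\int_\rho^\infty\frac{dt}{a(t)}\Big)^{-1}.
\]
By the Cauchy--Schwarz inequality and its equality case, $\lambda$ is the infimum of $\int_\rho^\infty\psi'(t)^2a(t)\,dt$ over compactly supported Lipschitz functions $\psi$ with $\psi(\rho)\ge1$.

Let $I_r$ be the segment $0\le u\le r$ of the geodesic. Restricting a test function to the normal rays over $I_r$ shows that $\capac_0(I_r^\rho)\ge|S^{d-2}|\lambda r$.

Conversely, take such a $\psi$ with $\psi=1$ on $[0,\rho]$. Let $\chi$ be a cutoff that equals $1$ on $[-\rho,r+\rho]$ and decreases linearly to $0$ over unit intervals. Then $\psi(t)\chi(u)$ is a test function for $I_r^\rho$. Its energy is at most $r|S^{d-2}|\int\psi'^2a+C(\psi)$. Hence $\kappa=|S^{d-2}|\lambda$, which is the stated formula.

\medskip\noindent\emph{Regularity.} For $\rho>0$ this is Lemma~\ref{l.reg}. Let $d=2$ and $\rho=0$. After its first visit to $I_1$, at a point $x$, an excursion continues as a Brownian motion. Between $B(x,\epsilon)$ and $\partial B(x,1/4)$ it crosses at least $c\log(1/\epsilon)$ disjoint annuli of fixed modulus. In each of them it makes a loop around $B(x,\epsilon)$ with conditional probability bounded away from zero.

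For small $\epsilon$, a segment whose endpoints are within $\epsilon$ of those of $I_1$ meets $B(x,\epsilon)$ and leaves $B(x,1/4)$. It therefore meets any such loop. Hence $\osc(\epsilon)\le C\epsilon^c$.

\medskip\noindent\emph{Finiteness of $\alpha_c$.} For $d=2$ and $\rho=0$ we have $\alpha_c=\pi/3$ by \cite{DEPTV}. Let $\rho>0$, and fix a maximal $\rho/2$-separated set $\mathcal N\subset\Hd$. Suppose that $\V_\alpha$ has an unbounded component. Then some point of $\mathcal N$ starts arbitrarily long sequences of distinct points of $\mathcal N$, with steps of length at most $2\rho$, each point being within $\rho/2$ of $\V_\alpha$. The balls of radius $\rho/5$ around these points are disjoint, and no Brownian trace meets them.

The bottom of the spectrum of $\Hd$ is $(d-1)^2/4$, so $\capac_0(K)\ge(d-1)^2|K|/4$ for every compact $K$. Thus a given sequence of length $n$ has the above property with probability at most $e^{-c\alpha n}$. There are at most $C^n$ sequences from a given starting point, where $c$ and $C$ do not depend on $\alpha$. For large $\alpha$, all components are therefore a.s.\ bounded.
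\end{proof}

\end{document}
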